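# Prescribing the Solutions of the Allen–Cahn Equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine exactly how many solutions of each Morse index the Allen–Cahn equation can have on a closed manifold of dimension at least 3. We also show that its bifurcation diagrams reproduce, up to small perturbations, those of arbitrary families of functions on real projective space.

## 1 - Introduction.

**1.1 - Main Results.** Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $n\geqslant3$. Given $\epsilon>0$, consider the **Allen–Cahn equation** [1]:
$$-\epsilon\Delta_gu+u^3-u=0.\tag{A}$$
The **index** of a solution $u$ is the number of negative eigenvalues of $-\epsilon\Delta_g+3u^2-1$, and its **nullity** is the dimension of the kernel. We call $(g,\epsilon)$ **non-degenerate** when every solution has nullity zero. The solutions are then finite in number, and the non-zero ones form pairs $\pm u$. We write $\ell$ for the index of $u=0$, and we define the **counting polynomial** by:
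$$P(t)=\sum_km_kt^k,$$
where $m_k$ is the number of pairs of non-zero solutions of index $k$.

On an interval with Neumann conditions, $P=1+t+\dots+t^{\ell-1}$ (c.f. Chafee–Infante [2]). In higher dimensions, Smith [13] proved that $m_k\geqslant1$ for all $k<\ell$, and Gaspar–Guaraco [8] constructed solutions by min-max. There can be further solutions, as Matano's stable solutions on dumbbells show [11]. The continua which bifurcate from $0$, and their reconnection, are studied in [16].

We address the converse question, the **realisation problem**: which pairs $(\ell,P)$ occur? For the linear equation, the corresponding problem of prescribing finitely many eigenvalues was solved by Colin de Verdière [5]. The known non-linear realisation theorems, such as those of Fiedler–Rocha [7] and Dancer–Poláčik [6], rely on the freedom to choose the non-linearity. In (A) the non-linearity is fixed, and an exact count must also exclude every unwanted solution. To our knowledge, the problem has remained open. We solve it in every conformal class.

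**Theorem 1.1.1**

*Fix a conformal class on $M$, a number $\epsilon>0$, an integer $\ell\geqslant1$ and a polynomial $P$. The following are equivalent:*

*(1) the class contains a smooth metric $g$ such that $(g,\epsilon)$ is non-degenerate, the zero solution has index $\ell$, and the counting polynomial is $P$;*

*(2) there are integers $q_0,\dots,q_{\ell-2}\geqslant0$ such that:*
$$P(t)=1+t+\dots+t^{\ell-1}+(1+t)\sum_{k=0}^{\ell-2}q_kt^k.$$

Our second result prescribes the dependence of the solution set on $\epsilon$. Let $N\geqslant2$. A smooth family of functions $F_s:S^{N-1}\to\,]0,\infty[$, $s\in[0,1]$, is **admissible** when each $F_s$ is even and, for $s$ near $0$, $F_s$ is the restriction of one fixed quadratic form.

**Theorem 1.1.2**

*Fix a conformal class on $M$, an admissible family $F$, a $C^\infty$ neighbourhood $\mathcal U$ of $F$, and $\delta_0>0$. There exist a metric $g$ in the class, a family of even functions $\tilde F\in\mathcal U$, a number $\delta\in\,]0,\delta_0[$ and a smooth function $\epsilon:[0,1]\to\,]0,\infty[$ with $\epsilon'<0$, such that:*

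*(1) for $\epsilon\geqslant\epsilon(0)$, the only solutions of (A) are $0$ and $\pm1$;*

*(2) there is a smooth map $\{(s,\theta)\mid\delta\tilde F_s(\theta)<s\}\to C^1(M)$, odd in $\theta$, which for each $s$ sends the critical points of $\tilde F_s$ in its domain bijectively onto the set of all non-constant solutions with parameter $\epsilon(s)$. It preserves nullities and raises indices by $1$; and*

*(3) if $\delta\tilde F_s<s$ over the whole sphere, then, for the parameter $\epsilon(s)$, the zero solution has nullity $0$ and index $N+1$.*

**Remark:** The inequality $\delta\tilde F_s<s$ only matters for $s=O(\delta)$, where the branches leave the zero solution. Every feature of the critical locus of $F$ which is stable under perturbation therefore appears in the complete bifurcation diagram of (A). In particular, as $\epsilon^{-1}$ crosses a single spectral gap, the number of non-constant pairs can pass through any prescribed finite list of values in $\{N,N+2,N+4,\dots\}$. The diagram can also contain any number of closed loops of solutions. $\square$

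Both theorems are first proven for finite weighted graphs. In Sections 2.2 and 2.3, we collapse $M$ conformally onto a graph, following Colin de Verdière [4], [5], and we reduce the equation globally to a finite-dimensional problem whose energy converges smoothly to that of the graph. Reductions of this kind over dumbbell domains go back to Hale–Vegas [9] and Morita [12].

The graphs are built by attaching vertices of very small mass. A single such vertex, tuned to the threshold of instability, splits one chosen pair of solutions into three pairs without affecting the others. This gives Theorem 1.1.1. Many such vertices together produce an essentially arbitrary perturbation of a sphere of solutions, and this gives Theorem 1.1.2. The collapsing construction requires $n\geqslant3$, and we make no claim for surfaces.

## 2 - The Realisation Problem.

**2.1 - Preliminaries and Necessary Conditions.** Put $\lambda=\epsilon^{-1}$. After multiplying $u$ by $\sqrt\lambda$, Equation (A) becomes:
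$$-\Delta_gu-\lambda u+u^3=0,\tag{B}$$
with the same indices and nullities. We use this form from now on. By the maximum principle, solutions satisfy $|u|\leqslant\sqrt\lambda$, and by elliptic estimates they form a compact set.

The parity argument in the next proof is due to Smith [13].

**Proposition 2.1.1**

*In Theorem 1.1.1, (1) implies (2).*

**Proof:** Modify the potential $u^4/4-\lambda u^2/2$ for $|u|>2\sqrt\lambda$ so that it is quadratic at infinity and has no new critical points. By the maximum principle, the solutions are unchanged. The energy is now a coercive $C^2$ functional on $H^1(M)$ satisfying the Palais–Smale condition. The Morse relations (c.f. [3]) therefore give:
$$2P+t^\ell=1+(1+t)R,$$
where $R$ has non-negative integer coefficients. Let $S=1+\dots+t^{\ell-1}$. Since $2S+t^\ell=1+(1+t)S$, we have $2(P-S)=(1+t)(R-S)$. Hence $R\equiv S$ modulo $2$. It follows that $R-S=2Q$, where $Q$ has non-negative integer coefficients, and that $P=S+(1+t)Q$.

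Now let $u\neq0$ be a solution of index $j$. The operator $-\Delta-\lambda+u^2$ has at least $j$ negative eigenvalues and has $u$ in its kernel. Thus $-\Delta-\lambda$ is non-positive over a space of dimension $j+1$. Since it is invertible, $\ell\geqslant j+1$. Consequently $\deg P\leqslant\ell-1$, and so $\deg Q\leqslant\ell-2$. $\square$

A **graph** will consist of a finite set $V$, masses $\mu_i>0$ and conductances $c_{ij}=c_{ji}\geqslant0$, such that the pairs with $c_{ij}>0$ connect $V$. Its Dirichlet form and its energy are the following functions on $\mathbb R^V$:
$$\mathcal D(w)=\sum_{i<j}c_{ij}(w_i-w_j)^2,\qquad e_\lambda(w)=\frac12\mathcal D(w)+\sum_i\mu_i\Big(\frac14w_i^4-\frac\lambda2w_i^2\Big).$$
Inspecting the largest and smallest entries shows that critical points satisfy $|w_i|\leqslant\sqrt\lambda$. The constants $\pm\sqrt\lambda$ are non-degenerate minima.

Every non-constant critical point has entries of both signs. Indeed, if $w\geqslant0$, then summing the equations gives $\sum\mu_iw_i(\lambda-w_i^2)=0$, so that every entry is $0$ or $\sqrt\lambda$. The equation at a vertex where $w$ vanishes forces $w$ to vanish at its neighbours, and so $w$ is constant.

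**2.2 - Collapsing onto a Graph.** Fix a graph, and a metric $g_0$ in the given conformal class. Choose smooth open balls $B_i\subseteq M$, $i\in V$, with disjoint closures, and let $B$ be their union. After a conformal change of $g_0$, we may assume that $\mathrm{Vol}(B_i)=\mu_i$.

For each pair with $c_{ij}>0$, let $T_{ij}$ be a thin, smooth, connected neighbourhood of an arc from $B_i$ to $B_j$. Since $n\geqslant3$, we may arrange that the closures of these tubes are disjoint, that each avoids the closures of all the other balls, and that all boundaries meet transversally. The union of the balls and tubes is then a Lipschitz domain.

Let $h_{ij}$ minimise $\int_{T_{ij}}|\nabla h|^2$ among functions equal to $1$ on $T_{ij}\cap B_i$ and to $0$ on $T_{ij}\cap B_j$, and let $\gamma_{ij}>0$ be the minimum. Note that $h_{ji}=1-h_{ij}$. Define $h_i$ to be $1$ on $B_i$, $h_{ij}$ on each $T_{ij}$, and $0$ on the remaining balls and tubes. Extend it to a bounded function in $H^1(M)$. For $w\in\mathbb R^V$, put $h_w=\sum w_ih_i$.

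For small $\kappa>0$, let $\sigma^0$ equal $1$ on $B$, $\kappa c_{ij}/\gamma_{ij}$ on $T_{ij}\setminus B$, and $\kappa^2$ elsewhere. This function is locally constant off a compact null set. There is therefore a smooth function $\sigma$ with $\sigma^0\leqslant\sigma\leqslant1$ which equals $\sigma^0$ outside a set $X$ satisfying:
$$\mathrm{Vol}(X)\leqslant\kappa^n,\qquad\int_X|\nabla h_i|^2\leqslant\kappa^2\quad\text{for all }i.$$
Put $\nu=n/(n-2)$, and define:
$$g_\kappa=\kappa\,\sigma^{2/(n-2)}g_0,\qquad D(u)=\frac1\kappa\int_M\sigma|\nabla u|^2\,d\mathrm{Vol}_{g_0},\qquad dm=\sigma^\nu\,d\mathrm{Vol}_{g_0}.$$
The Dirichlet integral and the volume measure of $g_\kappa$ are $\kappa^{n/2}D$ and $\kappa^{n/2}m$. For this metric, (B) is thus the Euler–Lagrange equation of:
$$E_\lambda(u)=\frac12D(u)+\int_M\Big(\frac14u^4-\frac\lambda2u^2\Big)dm.$$
We write $\|\cdot\|_p$ for the norm of $L^p(m)$, and $\bar u\in\mathbb R^V$ for the vector of mean values of $u$ over the balls. Constants $C$ are independent of $\kappa$. Note that $m(M\setminus B)\to0$ as $\kappa\to0$.

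**Proposition 2.2.1**

*(1) For all $u\in H^1(M)$, $\ \|u-\sum\bar u_i1_{B_i}\|_2^2\leqslant C\kappa\,(D(u)+|\bar u|^2)$.*

*(2) If $\kappa\to0$ and $\bar u_\kappa\to w$, then $\liminf D(u_\kappa)\geqslant\mathcal D(w)$.*

*(3) $D(h_w)\leqslant\mathcal D(w)+C\kappa|w|^2$.*

**Proof:** Let $K=D(u)+|\bar u|^2$. With respect to $g_0$, the integrals of $|\nabla u|^2$ over $B_i$, $T_{ij}$ and $M$ are at most $\kappa K$, $CK$ and $\kappa^{-1}K$ respectively. The Poincaré inequalities of these three connected sets give:
$$\int_{B_i}(u-\bar u_i)^2\leqslant C\kappa K,\qquad\|u\|^2_{H^1(T_{ij})}\leqslant CK,\qquad\|u\|^2_{H^1(M)}\leqslant C\kappa^{-1}K.$$
Using the Hölder and Sobolev inequalities on $X$, we obtain:
$$\int_{M\setminus B}u^2\,dm\leqslant C\big(\kappa^\nu+\kappa^{2\nu-1}+\mathrm{Vol}(X)^{2/n}\kappa^{-1}\big)K\leqslant C\kappa K.$$
This proves (1).

In (2), we may assume that $D(u_\kappa)$ is bounded. A subsequence then converges weakly in each $H^1(T_{ij})$, and the limit equals $w_i$ on $T_{ij}\cap B_i$ and $w_j$ on $T_{ij}\cap B_j$. Since $\sigma/\kappa\geqslant c_{ij}/\gamma_{ij}$ on $T_{ij}$, (2) follows by lower semicontinuity.

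Finally, $\nabla h_w$ vanishes on $B$. Off $X$, the tubes contribute at most $\mathcal D(w)$ to $D(h_w)$. The set $X$ and the rest of $M$ each contribute at most $C\kappa|w|^2$. This proves (3). $\square$

**2.3 - The Reduced Energy.** We now transfer the whole solution set from the graph to the manifold.

**Proposition 2.3.1**

*Let $J\subseteq\,]0,\infty[$ be a compact interval. For small $\kappa$, there are a smooth map $u^\kappa:\mathbb R^V\times J\to C^1(M)$, odd in $w$, and smooth functions $e^\kappa_\lambda(w)=E_\lambda(u^\kappa(w,\lambda))$, such that:*

*(1) $u^\kappa(\cdot,\lambda)$ maps the critical points of $e^\kappa_\lambda$ bijectively onto the solutions of (B) for $g_\kappa$, preserving index and nullity;*

*(2) these critical points satisfy $|w_i|\leqslant\sqrt\lambda$; and*

*(3) $e^\kappa\to e$ in $C^\infty_{\mathrm{loc}}(\mathbb R^V\times J)$ as $\kappa\to0$.*

**Proof:** By Proposition 2.2.1(1), for small $\kappa$ and all $\lambda\in J$:
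$$\bar v=0\quad\Longrightarrow\quad\|v\|_2^2\leqslant C\kappa D(v)\quad\text{and}\quad D(v)-\lambda\|v\|_2^2\geqslant\tfrac12D(v).\tag{C}$$
Hence $E_\lambda$ is strictly convex and coercive on each fibre $\{u\in H^1\cap L^4\mid\bar u=w\}$. Let $u=u^\kappa(w,\lambda)$ be its minimiser there. It is the unique solution of:
$$-\Delta_{g_\kappa}u-\lambda u+u^3=\sum\alpha_i1_{B_i},\qquad\bar u=w,\tag{D}$$
where $\alpha\in\mathbb R^V$ is a Lagrange multiplier. Testing with $(\pm u-K)_+$ for large $K$ shows that $u$ is bounded, so that $u\in W^{2,p}$ for all finite $p$. The linearisation of (D) in $(u,\alpha)\in W^{2,p}\times\mathbb R^V$, $p>n$, is Fredholm of index zero, and it is injective by (C). Thus $u$ and $\alpha$ are smooth in $(w,\lambda)$, and:
$$\partial_{w_i}e^\kappa=\mu_i\alpha_i,\qquad\partial_\lambda e^\kappa=-\tfrac12\|u\|_2^2.\tag{E}$$
The critical points of $e^\kappa_\lambda$ are those $w$ for which $\alpha=0$, and they therefore correspond exactly to the solutions of (B). Differentiating (D) shows that the vectors $\partial_{w_i}u$ are orthogonal to $\{\bar v=0\}$ with respect to the Hessian of $E_\lambda$. By (C), this Hessian is positive definite on $\{\bar v=0\}$. This proves (1), and (2) follows from the maximum principle.

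We turn to (3). Let $(w,\lambda)$ range over a compact set. In what follows, "bounded" means bounded uniformly over this set as $\kappa\to0$. By Proposition 2.2.1(3):
$$E_\lambda(u)\leqslant E_\lambda(h_w)\leqslant e_\lambda(w)+o(1).$$
Together with Proposition 2.2.1(1), this shows that $D(u)$ and $\|u\|_4$ are bounded, and that $\|u\|_2^2\to\sum\mu_iw_i^2$. By Jensen's inequality, $\|u\|_4^4\geqslant\sum\mu_iw_i^4$. Proposition 2.2.1(2) now gives $e^\kappa\to e$ pointwise. It remains to bound the derivatives of $e^\kappa$.

We use the following form of Moser's iteration. Suppose that $-\Delta_{g_\kappa}v+Av=f$, that $A\geqslant-\max J$, that $v$ is bounded in $L^2$, and that $f$ is bounded in $L^p$ for every finite $p$. Then $v$ is bounded in $L^p$ for every finite $p$. Indeed, testing with $v^{2r-1}$, and applying Proposition 2.2.1(1) to $v^r$, we obtain:
$$D(v^r)\leqslant C_r\big(\|v\|_{2r}^{2r}+1\big),\qquad\|v\|_{2r}^{2r}\leqslant C\kappa D(v^r)+C\|v\|_r^{2r}.$$
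For small $\kappa$, these bound $\|v\|_{2r}$ in terms of $\|v\|_r$. Taking $r=2,4,8,\dots$ proves the assertion.

Testing (D) with $h_i$ shows that $\alpha$ is bounded. The iteration, with $A=u^2-\lambda$, then bounds $u$ in every $L^p$. Now let $v=\partial^\beta u$ be a derivative of positive order with respect to $(w,\lambda)$, and suppose that all derivatives of lower order are bounded in every $L^p$. Then $\bar v$ is bounded, and:
$$-\Delta_{g_\kappa}v+(3u^2-\lambda)v=f+\sum(\partial^\beta\alpha_i)1_{B_i},$$
where $f$ is a polynomial in the lower derivatives. Test this equation with $v_0=v-h_{\bar v}$. Since $\bar v_0=0$, the multipliers disappear, and (C) gives $D(v_0)\leqslant CD(v_0)^{1/2}$. Hence $D(v)$ and $\|v\|_2$ are bounded. Testing with $h_i$ bounds $\partial^\beta\alpha$, and the iteration then bounds $v$ in every $L^p$.

By induction and (E), every derivative of $e^\kappa$ is bounded, and (3) follows from the Arzelà–Ascoli Theorem. $\square$

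**2.4 - Adding Vertices.** In this section, $\lambda=1$. Let $p$ be a probability vector on the vertices of a graph, and let $\delta,k>0$. To **attach a vertex** with data $(\delta,k,p)$ is to add a vertex of mass $\delta$, joined to each vertex $i$ with conductance $\delta kp_i$. If $v$ denotes the new variable, the energy increases by:
$$\delta\Big(\frac k2\sum p_iw_i^2-kv\,(p\cdot w)+\frac{k-1}2v^2+\frac14v^4\Big),$$
and the new equation is:
$$v^3+(k-1)v=k\,p\cdot w.\tag{F}$$
When $k>1$, the added term is uniformly convex in $v$. Minimising in $v$ leaves $\delta\big(\frac k2\sum p_iw_i^2-\psi_k(p\cdot w)\big)$, where $\psi_k$ is smooth and even. If $v$ solves $v^3+(k-1)v=kt$, then:
$$\psi_k'(t)=kv,\qquad\frac{\psi_k'(t)}t=\frac{k^2}{k-1+v^2},\qquad\psi_k''(t)=\frac{k^2}{k-1+3v^2}.\tag{G}$$

Consider a graph with $\ell$ **principal** vertices, to which finitely many **auxiliary** vertices are attached, each with $k>1$ and with $p$ supported on the principal vertices. Minimising over the auxiliary variables gives an even function $f$ on $\mathbb R^\ell$. Its critical points correspond to those of the energy, with the same indices and nullities. We call the graph an **$\ell$-model** when all these critical points are non-degenerate and the Hessian of $f$ at $0$ is negative definite. Its counting polynomial is defined as in Section 1.1.

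By (G), for $w\neq0$, the function $s\mapsto s^{-1}\nabla f(sw)\cdot w$ is strictly increasing on $]0,\infty[$. Each line through the origin therefore contains at most one pair of non-zero critical points.

We call a non-zero critical point $w$ of $f$, with Hessian $H$, **splittable** when there is a vector $p$ with strictly positive entries such that:
$$p\cdot w=0,\qquad p\cdot H^{-1}p>0.$$
This is an open condition on $(w,H)$.

**Proposition 2.4.1**

*Suppose that an $\ell$-model without auxiliary vertices has counting polynomial $P$. Then there is an $(\ell+1)$-model without auxiliary vertices whose counting polynomial is $P+t^\ell$. It has a splittable critical point of index $j$ whenever the first model has a non-constant critical point of index $j$.*

**Proof:** Choose a probability vector $p$ with $p\cdot w\neq0$ for every non-zero critical point $w$. Fix $k<1$ so close to $1$ that, for each such $w$, (F) has exactly one real root, and this root satisfies $k-1+3v^2>0$. Attach a vertex with data $(\delta,k,p)$, and regard it as principal.

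The critical points are the solutions of (F) together with an $O(\delta)$ perturbation of the old equations. At $\delta=0$, this system is triangular. It has one solution over each non-zero critical point, and it has the three solutions $v=0,\pm\sqrt{1-k}$ over the origin. All of them have invertible Jacobian. Since critical points lie in a fixed cube, those for small $\delta$ are exactly the continuations of these solutions.

At the continuation of $(w,v)$, the Hessian has the form:
$$\begin{pmatrix}H+O(\delta)&O(\delta)\\O(\delta)&\delta(k-1+3v^2)+O(\delta^2)\end{pmatrix}.$$
Its index is that of $H$, except at $(0,0)$, where it is $\ell+1$. This gives the counting polynomial.

All entries of the inverse Hessian are bounded, except for the last diagonal entry, which tends to $+\infty$ if $w\neq0$. If $w$ is non-constant, then $(w,v)$ has entries of both signs, and so it is orthogonal to a strictly positive vector $p'$. Its continuation is orthogonal to vectors converging to $p'$, and is thus splittable for small $\delta$. $\square$

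**Proposition 2.4.2**

*Suppose that an $\ell$-model with counting polynomial $P$ has a splittable critical point $w^*$ of index $j$. Then there is an $\ell$-model with counting polynomial $P+t^j+t^{j+1}$. It has a splittable critical point of every index for which the first model has one.*

**Proof:** Let $H$ be the Hessian at $w^*$, and let $p$ be a probability vector as in the definition of splittability. No non-zero critical point other than $\pm w^*$ is parallel to $w^*$. After perturbing $p$ within $(w^*)^\perp$, we may therefore assume that $p\cdot w\neq0$ for every critical point $w\neq0,\pm w^*$. Put:
$$h=p\cdot H^{-1}p>0,\qquad k=1+\delta h/2.$$

We first adjust $p$. For small $\delta$ and for $p'$ near $p$, the function $f+\frac{\delta k}2\sum p'_iw_i^2$ has a critical point $w(\delta,p')$ near $w^*$, with $w(0,p')=w^*$. Since $w^*$ is non-constant, the Implicit Function Theorem gives probability vectors $p^\delta$, smooth in $\delta$, such that $p^0=p$ and $p^\delta\cdot w(\delta,p^\delta)=0$.

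Attach an auxiliary vertex with data $(\delta,k,p^\delta)$. The new function on $\mathbb R^\ell$ is:
$$\hat f=f_\delta-\delta\psi_k(p^\delta\cdot w),\qquad\text{where }f_\delta=f+\frac{\delta k}2\sum p^\delta_iw_i^2.$$
By (G), as $\delta\to0$, $\hat f$ converges to $f$ in $C^1_{\mathrm{loc}}$, and in $C^2_{\mathrm{loc}}$ away from the hyperplane $p^\perp$. Its critical points lie in a fixed cube. Outside small neighbourhoods of $0$ and $\pm w^*$, they are thus the continuations of those of $f$. They have the same indices, and splittable points remain splittable.

Since $\psi_k''>0$, the Hessian of $\hat f$ is negative definite on a fixed ball about $0$. The origin is therefore the only critical point in this ball, and its index is still $\ell$.

Near $w^*$, the critical points are given by (F) together with $\nabla f_\delta(w)=\delta kv\,p^\delta$, where $|v|\leqslant1$. Let $W_\delta(\tau)$ be the local solution of $\nabla f_\delta(W)=\tau p^\delta$. By the choice of $p^\delta$, we have $p^\delta\cdot W_\delta(\tau)=\tau h_\delta(\tau)$, where $h_\delta(\tau)$ is smooth in $(\delta,\tau)$ and $h_0(0)=h$. With $v=\sqrt\delta\,y$, Equation (F) becomes:
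$$y\,\Big(y^2+\frac h2-k^2h_\delta(\delta^{3/2}ky)\Big)=0.$$
The argument of $h_\delta$ is $O(\delta)$, so the roots are bounded. The second factor converges in $C^1_{\mathrm{loc}}$ to $y^2-h/2$. There are thus exactly three roots, converging to $0$ and $\pm\sqrt{h/2}$.

By (G), the corresponding Hessians converge to $H-\gamma\,pp^T$, where $\gamma=2/h$ for the middle root and $\gamma=1/(2h)$ for the outer roots. The determinant of this matrix is $(1-\gamma h)\det H$. Its index is therefore $j+1$ for the middle root and $j$ for the outer roots. For the latter:
$$p\cdot(H-\gamma\,pp^T)^{-1}p=\frac h{1-\gamma h}>0,$$
so that the outer points are splittable for small $\delta$. The same holds near $-w^*$ by symmetry, and the result follows. $\square$

**Proof of Theorem 1.1.1:** By Proposition 2.1.1, it remains to show that (2) implies (1). We first construct an $\ell$-model with counting polynomial $P$. Let $S=1+\dots+t^{\ell-1}$.

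Suppose that $\ell=1$ or $q_0=0$. A single vertex is a $1$-model with counting polynomial $1$. Applying Proposition 2.4.1 $\ell-1$ times gives an $\ell$-model with polynomial $S$. Non-zero critical points of positive index are non-constant, so this model has splittable points of every index $1,\dots,\ell-2$.

Suppose instead that $q_0>0$. Take two vertices of mass $1$ joined by a small conductance. The critical points are the continuations of the nine points of $\{-1,0,1\}^2$. This is a $2$-model with polynomial $2+2t$. The minimum near $(1,-1)$ is splittable, since its Hessian is positive definite. Applying Proposition 2.4.1 $\ell-2$ times gives an $\ell$-model with polynomial $S+(1+t)$ and with splittable points of every index $0,\dots,\ell-2$.

In both cases, repeated use of Proposition 2.4.2 yields an $\ell$-model with polynomial $P$. Apply Proposition 2.3.1 to this graph. For small $\kappa$, the critical points of $e_1^\kappa$ lie in a fixed cube, so they are exactly the continuations of those of $e_1$, and they are non-degenerate with the same indices. The metric $g_\kappa$ thus solves the problem for the parameter $1$, and $\epsilon g_\kappa$ solves it for the parameter $\epsilon$. $\square$

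**2.5 - Ridge Functions.** We now prepare the proof of Theorem 1.1.2. For $\tau<4$, define:
$$\chi(t,\tau)=\min_v\Big(2(v-t)^2-\frac\tau2v^2+\frac14v^4\Big)=2t^2-d^2\,\Psi(4d^{-3/2}t).$$
Here $d=4-\tau$, $\Psi(0)=0$, and $\Psi'$ is the inverse of $v\mapsto v+v^3$. By Lagrange inversion, near $0$:
$$\Psi'(t)=\sum_{j\geqslant0}\frac{(-1)^j}{2j+1}\binom{3j}jt^{2j+1}.$$
In particular, no derivative of $\Psi$ of positive even order vanishes at $0$. Note also that $|\partial_t\chi|\leqslant C|t|$ for $\tau\in[0,2]$, and that $\chi(\xi\cdot x,|x|^2)=O(|x|^4)$ for each $\xi\in\mathbb R^N$.

Let $\mathcal X$ be the Fréchet space of smooth, even functions on $\{x\in\mathbb R^N\mid|x|^2\leqslant2\}$ which vanish at $0$. The differentiation used below is a standard device in approximation by ridge functions (c.f. [10]). We combine it with an averaging argument because masses must be positive.

**Proposition 2.5.1**

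*The convex cone generated by the quadratic forms, the radial elements of $\mathcal X$, and the functions $\chi(\xi\cdot x,|x|^2)$, $\xi\in\mathbb R^N$, is dense in $\mathcal X$.*

**Proof:** By the Hahn–Banach Theorem, it suffices to show that any continuous linear functional $T$ which is non-negative on this cone is zero. Such a $T$ annihilates quadratic forms and radial functions, since these form linear subspaces.

The function $\xi\mapsto T\big(\chi(\xi\cdot x,|x|^2)\big)$ is continuous and non-negative. Its mean over any sphere about the origin is the value of $T$ on a radial function, and is therefore zero. This function thus vanishes identically.

Replace $\xi$ by $r\xi$ and differentiate $2j$ times at $r=0$, where $j\geqslant2$. We find that $T$ annihilates $(4-|x|^2)^2(\xi\cdot y)^{2j}$, where $y=(4-|x|^2)^{-3/2}x$. Powers of linear forms span the homogeneous polynomials, and $x\mapsto y$ is an odd diffeomorphism between balls. These functions therefore span a dense subspace of the set of elements of $\mathcal X$ with vanishing Hessian at $0$. Since $T$ also annihilates quadratic forms, $T=0$. $\square$

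**2.6 - Bifurcation Diagrams.** We next realise these ridge functions as perturbations of a radial energy.

**Proposition 2.6.1**

*Let $G(x,\tau)=q(x)+\sum_ab_a\chi(\xi_a\cdot x,\tau)$, where the sum is finite, $b_a>0$, and $q$ is a non-negative quadratic form. For every sufficiently small $\delta>0$, there exist $\eta>0$, a metric in the given conformal class, and a function $\tilde G$ arbitrarily $C^\infty$-close to $G$ on $\{|x|^2\leqslant3\}\times[0,2]$, even in $x$ and vanishing at $x=0$, with the following property. For each $\tau\in[0,2]$, the critical points of:*
$$\phi_\tau(x)=\frac14|x|^4-\frac\tau2|x|^2+\delta\tilde G(x,\tau)$$
*correspond bijectively to the solutions of (B) with $\lambda=1+\eta\tau$, other than $\pm\sqrt\lambda$. The correspondence is the restriction of a smooth map into $C^1(M)$ which is odd in $x$. It preserves nullities and raises indices by $1$.*

**Proof:** Apply Carathéodory's Theorem to the second and fourth moments of the uniform measure on the sphere, and then rescale and symmetrise. This gives finitely many vectors $\omega_i\in\mathbb R^N$ and masses $\mu_i>0$ such that:
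$$\sum\mu_i\omega_i=0,\qquad\sum\mu_i(\omega_i\cdot x)^2=|x|^2,\qquad\sum\mu_i(\omega_i\cdot x)^4=|x|^4.$$
Let $V$ consist of these indices $i$, together with two vertices $a^\pm$ of mass $\delta b_a/2$ for each $a$. Furnish $\mathbb R^V$ with the mass-weighted inner product and its norm $\|\cdot\|$. Let $Z$ be the space of vectors $z$ with $z_i=\omega_i\cdot x$ and $z_{a^\pm}=\pm v_a$, parametrised by $(x,v)$. It is orthogonal to the constant vector $\mathbf 1$, and so there is an orthogonal decomposition $\mathbb R^V=Z\oplus Z'\oplus\mathbb R\mathbf 1$.

Define the non-negative quadratic form $\Theta=2\delta q(x)+4\delta\sum b_a(v_a-\xi_a\cdot x)^2$ on $Z$. Writing $w'=w_Z+w_{Z'}$, put:
$$\mathcal D(w)=\|w'\|^2+\gamma\|w_{Z'}\|^2+\eta\,\Theta(w_Z).$$
The squares $(w_i-w_j)^2$ form a basis of the quadratic forms which are invariant under the addition of constants. In this basis, $\|w'\|^2$ has the strictly positive coefficients $\mu_i\mu_j/\|\mathbf 1\|^2$. Hence, for a small fixed $\gamma>0$ and all small $\eta$, $\mathcal D$ is the Dirichlet form of a graph.

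Let $\lambda=1+\eta\tau$, and write $w=\sqrt\eta\,z+\eta\zeta+\eta c\mathbf 1$, where $z\in Z$ and $\zeta\in Z'$. As $\eta\to0$, the function $\eta^{-2}e_\lambda(w)$ converges in $C^\infty_{\mathrm{loc}}$ to:
$$\begin{aligned}\Phi={}&\frac14|x|^4-\frac\tau2|x|^2+\delta q(x)+\delta\sum_ab_a\Big(2(v_a-\xi_a\cdot x)^2-\frac\tau2v_a^2+\frac14v_a^4\Big)\\&+\frac\gamma2\|\zeta\|^2-\frac12\|\mathbf 1\|^2c^2.\end{aligned}$$
For fixed $(x,\tau)$, $\Phi$ has exactly one critical point in the variables $y=(v,\zeta,c)$. This point is non-degenerate of index $1$, and its value is $\frac14|x|^4-\frac\tau2|x|^2+\delta G$. Since $|\nabla_xG|\leqslant C|x|$, all critical points of $\Phi$ satisfy $|x|^2\leqslant2+C\delta<3$.

We claim that the critical points of $e_\lambda$ other than $\pm\sqrt\lambda\,\mathbf 1$ remain bounded in the coordinates $(x,y)$ as $\eta\to0$. Let $w=w'+\hat w\mathbf 1$ be a non-constant critical point. Pairing its equation with $w'$ gives:
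$$\gamma\|w_{Z'}\|^2+\eta\,\Theta(w_Z)+\sum_{i\in V}\mu_i\,w_i'^2\,(w_i^2+w_i\hat w+\hat w^2)=\eta\tau\|w'\|^2.$$
The bracket is at least $\frac14w_i'^2$, and it is also at least $\frac34\hat w^2$. It follows that $w=O(\sqrt\eta)$, and then that $w_{Z'}=O(\eta)$. Summing the equations gives $\lambda\|\mathbf 1\|^2\hat w=\sum\mu_iw_i^3=O(\eta^{3/2})$. This proves the claim. These points therefore accumulate on the critical set of $\Phi$.

Now fix $\eta$ small, apply Proposition 2.3.1 with $J=[1,1+2\eta]$, and take $\kappa$ small. The critical points of $e^\kappa_\lambda$ accumulate on those of $e_\lambda$. Near the non-degenerate points $\pm\sqrt\lambda\,\mathbf 1$, the only ones are those given by the constant solutions. All the others lie as close as we wish to the critical set of $\Phi$. Moreover, $\eta^{-2}e^\kappa$ is as $C^\infty$-close as we wish to $\Phi$ on any given compact set.

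We eliminate $y$ over $\{|x|^2\leqslant3\}\times[0,2]$ by the Implicit Function Theorem. The resulting function is the required $\phi$. Its evenness follows from local uniqueness, and the eliminated variables contribute $1$ to the index and $0$ to the nullity. $\square$

It remains to pass to polar coordinates. If $G$ is smooth, even in $x$, and vanishes at $x=0$, then $G(\sqrt\rho\,\theta)/\rho$ is smooth in $(\rho,\theta)$ up to $\rho=0$ (Whitney [15]). It depends continuously on $G$ in the $C^\infty$ topology, since each application of $\partial_\rho=(2r)^{-1}\partial_r$ costs two derivatives. Seeley's continuous linear extension operator [14] extends it to $\rho\geqslant-1$, preserving evenness in $\theta$. The same holds in the presence of parameters.

**Proof of Theorem 1.1.2:** We may assume that all elements of $\mathcal U$ are positive. Extend $F$ to a smooth family of even functions for $s\in[0,2]$. By admissibility, $\frac12|x|^2F_{|x|^2}(x/|x|)$ belongs to $\mathcal X$.

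Approximate this function using Proposition 2.5.1, and absorb the quadratic part of the radial term into $q$. Then $q$ is close to $F_0/2$, and so it is positive definite. We obtain a function $G$ as in Proposition 2.6.1, and a smooth function $\beta$ with $\beta(0)=0$, such that:
$$\frac2\tau\,G(\sqrt\tau\,\theta,\tau)-\beta(\tau)\tag{H}$$
is as close as we wish to $F_\tau(\theta)$ in $C^\infty([0,2]\times S^{N-1})$. Fix $G$ and $\beta$.

Let $\delta\to0$, and apply Proposition 2.6.1 for each $\delta$, in such a way that $\tilde G\to G$. Write $\tilde G(\sqrt\rho\,\theta,\tau)=\rho K(\rho,\theta,\tau)$, where $K$ is extended to $\rho\in[-1,3]$. Then:
$$\phi=\frac{\rho^2}4-\frac{\tau\rho}2+\delta\rho K.$$
For small $\delta$, this function is uniformly convex in $\rho$. Its minimum is attained at the unique solution $\rho(\theta,\tau)$ of:
$$\rho=\tau-2\delta K-2\delta\rho\,\partial_\rho K.$$
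Substitution shows that the minimum value is $-A^2/4$, where:
$$A(\theta,\tau)=\rho\sqrt{1+4\delta\,\partial_\rho K}=\tau-2\delta K(\tau,\theta,\tau)+O(\delta^2).$$
The error estimate holds in every $C^r$ norm, and $A$ has the same sign as $\rho(\theta,\tau)$. The non-zero critical points of $\phi_\tau$ therefore correspond to those critical points of $-A(\cdot,\tau)$ at which $A>0$, with the same indices and nullities.

Put $s=\tau-\delta\beta(\tau)$. For small $\delta$, this defines $\tau$ as an increasing function of $s\in[0,1]$ which is $C^\infty$-close to the identity and vanishes at $0$. Define:
$$\tilde F_s(\theta)=\frac{s-A(\theta,\tau(s))}\delta,\qquad\epsilon(s)=\frac1{1+\eta\,\tau(s)}.$$
As $\delta\to0$, $\tilde F$ converges to (H), and so it eventually lies in $\mathcal U$. Since $A>0$ exactly when $\delta\tilde F_s<s$, Proposition 2.6.1 now gives (2).

By convexity in $\rho$, the Hessian of $\phi_\tau$ at the origin, evaluated in the direction $\theta$, has the sign of $-A(\theta,\tau)$. If $A>0$ over the whole sphere, this Hessian is negative definite, which gives (3).

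Finally, at $s=0$ we have $A=-\delta\tilde F_0<0$. For $\lambda=1$, the zero solution is thus non-degenerate of index $1$, and so the first positive eigenvalue $\lambda_1$ of $-\Delta_g$ exceeds $1$. On the other hand, let $u$ be a non-constant solution of (B), with mean value $\hat u$. Testing with $u-\hat u$ gives:
$$\int_M|\nabla u|^2=\lambda\int_M(u-\hat u)^2-\int_M(u^3-\hat u^3)(u-\hat u)<\lambda\int_M(u-\hat u)^2.$$
Hence $\lambda>\lambda_1>1=\epsilon(0)^{-1}$. This gives (1) and completes the proof. $\square$

## 3 - Bibliography.

[1] Allen S., Cahn J., A microscopic theory for antiphase boundary motion and its application to antiphase domain coarsening, *Acta Metall.*, **27**, (1979), 1085–1095

[2] Chafee N., Infante E. F., A bifurcation problem for a nonlinear partial differential equation of parabolic type, *Applicable Anal.*, **4**, (1974), 17–37

[3] Chang K.-C., *Infinite dimensional Morse theory and multiple solution problems*, Birkhäuser, Boston, (1993)

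[4] Colin de Verdière Y., Sur la multiplicité de la première valeur propre non nulle du laplacien, *Comment. Math. Helv.*, **61**, (1986), 254–270

[5] Colin de Verdière Y., Construction de laplaciens dont une partie finie du spectre est donnée, *Ann. Sci. École Norm. Sup.*, **20**, (1987), 599–615

[6] Dancer E. N., Poláčik P., Realization of vector fields and dynamics of spatially homogeneous parabolic equations, *Mem. Amer. Math. Soc.*, **140**, (1999), no. 668

[7] Fiedler B., Rocha C., Realization of meander permutations by boundary value problems, *J. Differential Equations*, **156**, (1999), 282–308

[8] Gaspar P., Guaraco M. A. M., The Allen–Cahn equation on closed manifolds, *Calc. Var. Partial Differential Equations*, **57**, (2018), Paper No. 101

[9] Hale J. K., Vegas J., A nonlinear parabolic equation with varying domain, *Arch. Rational Mech. Anal.*, **86**, (1984), 99–123

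[10] Leshno M., Lin V. Ya., Pinkus A., Schocken S., Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, *Neural Networks*, **6**, (1993), 861–867

[11] Matano H., Asymptotic behavior and stability of solutions of semilinear diffusion equations, *Publ. Res. Inst. Math. Sci.*, **15**, (1979), 401–454

[12] Morita Y., Reaction-diffusion systems in nonconvex domains: invariant manifold and reduced form, *J. Dynam. Differential Equations*, **2**, (1990), 69–115

[13] Smith G., Bifurcation of solutions to the Allen–Cahn equation, *J. London Math. Soc.*, **94**, (2016), 667–687

[14] Seeley R. T., Extension of $C^\infty$ functions defined in a half space, *Proc. Amer. Math. Soc.*, **15**, (1964), 625–626

[15] Whitney H., Differentiable even functions, *Duke Math. J.*, **10**, (1943), 159–160

[16] *Global bifurcation and reconnection of branches for the Allen–Cahn equation on closed manifolds*, preprint, arXiv:2612.07750, (2026)
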